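\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}

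\title[Noncommutative derived Torelli]{Derived Torelli theorems for noncommutative Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{noncommutative projective schemes, derived categories, Calabi-Yau categories, Torelli theorems}

\begin{document}

\begin{abstract}
  Ballard and Farman asked whether the members of Kanazawa's noncommutative Dwork pencil are determined by their derived categories. We show that they are whenever the degree is a prime power at least five, so in particular for all the quantum quintic threefolds in these pencils. In the other degrees above four we obtain the same conclusion under a condition on the parameters. In degree four the answer is no: a single pencil contains arbitrarily many derived equivalent noncommutative K3 surfaces whose categories of coherent sheaves are pairwise inequivalent.
\end{abstract}

\maketitle

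\section{Introduction} \label{section: introduction}

The license to treat a category as a space comes from a theorem of Gabriel \cite{Gabriel}.

\begin{theorem}
  Two Noetherian schemes with equivalent categories of quasi-coherent sheaves are isomorphic.
\end{theorem}

Something is lost on passing to derived categories, but positivity restores it. This is the content of the theorem of Bondal and Orlov \cite{BO}.

\begin{theorem}
  Let \(X\) and \(Y\) be derived equivalent smooth projective varieties. If \(\omega_X\) or its dual is ample, then \(X \cong Y\).
\end{theorem}

The proof extracts a polarization from the Serre functor, and Mizuno has carried it over to the noncommutative projective schemes of Artin and Zhang \cite{AZ,Mizuno}. On a Calabi-Yau variety the Serre functor is a shift, and there is nothing to extract. Reconstruction can fail, as it does for K3 surfaces \cite{Orlov}. When it holds it is hard won: the basic three-dimensional case was settled only recently, by Ouchi \cite{Ouchi}.

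\begin{theorem}
  Two derived equivalent smooth complex quintic threefolds are isomorphic.
\end{theorem}

Ouchi deforms the equivalence, following Morimura \cite{Morimura}, until Voisin's generic Torelli theorem \cite{Voisin} applies. Lin and Zhang treat Kuznetsov components of hypersurfaces in a similar way \cite{LZ}.

The noncommutative counterparts of these hypersurfaces are due to Kanazawa \cite{Kanazawa}. Let \(q = (q_{ij})\) be an \(N \times N\) matrix of \(N\)-th roots of unity with \(q_{ii} = q_{ij}q_{ji} = 1\) and \(\prod_i q_{ij} = 1\) for every \(j\). For \(\phi \in \CC\), set
\begin{displaymath}
  A_q^\phi := \CC\langle x_1, \ldots, x_N \rangle \Big/ \Big( x_ix_j - q_{ij}x_jx_i, \ \ \sum_i x_i^N - N\phi \, x_1 \cdots x_N \Big).
\end{displaymath}
Having built a theory of kernels for noncommutative projective schemes, Ballard and Farman close \cite{BF} by asking whether, for fixed \(q\), two of these schemes are isomorphic as soon as they are derived equivalent. The deformation method does not answer this by itself. It needs a generic Torelli theorem for the full deformation space of the category. That space varies a great deal with \(q\), and we know of no such theorem for it. Our main result does without one.

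\begin{theorem} \label{theorem: intro Torelli}
  Let \(N \geq 5\) be a prime power and let \(q\) be arbitrary. If \(\mathrm{D}(\QGr A_q^\phi)\) and \(\mathrm{D}(\QGr A_q^{\phi'})\) are equivalent, then \(\phi^N = (\phi')^N\), and the graded algebras \(A_q^\phi\) and \(A_q^{\phi'}\) are isomorphic.
\end{theorem}

\noindent
The full statement is Theorem~\ref{theorem: Torelli}. It allows two different matrices \(q\). It also covers every \(N \geq 5\), provided either that \(\phi\) is transcendental or that the matrices satisfy the condition of Definition~\ref{definition: p-generic}. We do not settle the remaining cases, which are recorded in Question~\ref{question: composite}.

The bound on \(N\) cannot be lowered, so the question of Ballard and Farman has a negative answer as it stands.

\begin{theorem} \label{theorem: intro K3}
  For \(N = 4\) there is a matrix \(q\) with the following property. For every \(r\) there are \(\phi_1, \ldots, \phi_r\) such that the categories \(\QGr A_q^{\phi_j}\) are derived equivalent to one another, while no two of them are equivalent.
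\end{theorem}

Both theorems are about the same object, the image \(\Gamma\) of the autoequivalence group in the general linear group of \(\HH^2\). For \(N \geq 5\) we show that \(\Gamma\) is finite. The tangent line to the pencil is the fixed space of a group of diagonal symmetries, and when \(N\) is a power of \(p\) this is a \(p\)-group. An equivalence has no reason to respect these symmetries, but Sylow's theorem allows us to correct it by an autoequivalence so that it respects the line. It then matches the periods of the two pencils to all orders, and the Picard-Fuchs equation returns \(\phi^N\). For \(N = 4\) the positivity that makes \(\Gamma\) finite is absent, and the counterexamples occur at points with complex multiplication.

Some ingredients are borrowed. Lemma~\ref{lemma: local Torelli} is a form of Iwanari's infinitesimal Torelli theorem \cite{Iwanari}. The special role of the point of maximal unipotent monodromy in Lemma~\ref{lemma: ODE} is familiar from the generic Torelli theorems of Usui and Hayama-Kanazawa \cite{Usui,HK}. Producing many partners from integers with many prime factors goes back to Oguiso \cite{Oguiso}, see also \cite{HS1}.

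\subsection{Conventions}
Categories and functors are \(\CC\)-linear. We write \(\qgr A \subset \QGr A\) for the Noetherian objects. Two graded algebras are \textbf{derived equivalent} if there is an exact equivalence \(\mathrm{D}(\QGr A) \simeq \mathrm{D}(\QGr B)\). By \cite{LO}, exactly as in the derived Morita statement of \cite{BF}, the dg-enhancements of our algebras are then quasi-equivalent, and we only work with equivalences of enhancements. Hochschild homology is indexed so that \(H^{p,q}\) contributes to \(\HH_{p-q}\). We put \(m := N - 2\), and we assume \(N \geq 5\) until Section~\ref{section: K3}. In \cite{BF} our \(N\) is called \(n+1\).

\section{Background on DG-Categories} \label{section: dg}

Throughout this section \(\D\) is a smooth and proper dg-category whose Serre functor is the shift \([m]\). We assume that \(\HH_m(\D)\) is spanned by one class \(\Omega\) and that \(\HH_j(\D) = 0\) for \(j > m\). Cap product with \(\Omega\) then gives an isomorphism
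\begin{equation} \label{equation: E}
  \HH^2(\D) \cong E(\D) := \op{Hom}\left(\HH_m(\D), \HH_{m-2}(\D)\right).
\end{equation}
The Hodge-to-de Rham spectral sequence degenerates \cite{Kaledin}, and we fix a splitting \(\HP_m(\D) = \bigoplus_{k \geq 0} \HH_{m-2k}(\D)\) of the Hodge filtration. In our application the Hodge decomposition will provide one.

\subsection{Deformations and periods} \label{subsection: periods}

A \textbf{formal deformation} of \(\D\) is a Maurer-Cartan element \(\mu \in t\,C^2(\D,\D)[[t]]\) of the normalized Hochschild cochain complex. Curvature is allowed. Such an element deforms the differential of the periodic complex \(C_\bullet(\D)((u))[[t]]\) to \(b + L_\mu + uB\). We recall the facts we need about this complex, see \cite{Getzler,Iwanari,Sheridan}.

\begin{enumerate}
\item It carries Getzler's connection \(\partial_t - u^{-1}I_{\partial_t\mu}\), which commutes with the differential. The operator \(I_o\) is linear in the cochain \(o\), preserves \(C_\bullet(\D)[[u]][[t]]\), and reduces modulo \(t\) and \(u\) to cap product with \(o\), up to a sign convention. Parallel transport is an isomorphism \(T_\mu\) onto the same module with the differential \(b + uB\). It is determined by
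  \begin{equation} \label{equation: transport}
    \partial_t T_\mu = -u^{-1} T_\mu I_{\partial_t \mu}, \qquad T_\mu \equiv \op{Id} \pmod t.
  \end{equation}
\item A gauge transformation induces an isomorphism of the deformed complexes which preserves the \(u\)-adic filtration, is the identity modulo \(t\), and is horizontal on homology.
\item A Morita equivalence identifies gauge classes of formal deformations, compatibly with the filtrations and connections. Indeed, for the inclusion of a generating full subcategory, restriction of cochains is a quasi-isomorphism of dg Lie algebras \cite{Keller}, and the inclusion of chains commutes with all the operators above.
\item The connection on homology is natural for functors that are linear over the base. For perfect complexes on a smooth projective family it is the Gauss-Manin connection \cite{PVV,Tu}.
\end{enumerate}

\begin{definition}
  A formal deformation \(\mu\) is \textbf{oriented} if \(\Omega\) lifts to a cycle \(\omega_\mu \in C_\bullet(\D)[[u]][[t]]\) of degree \(m\). Its \textbf{period}
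  \begin{displaymath}
    \Per_\mu \in \op{Hom}\left(\HH_m(\D), \HP_m(\D)\right)[[t]]
  \end{displaymath}
  sends \(\Omega\) to the class of \(T_\mu\omega_\mu\), rescaled by a unit of \(\CC[[t]]\) so that its component in \(\HH_m(\D)\) is \(\Omega\). The component in \(\HH_{m-2}(\D)\) is denoted by \(\kappa_\mu \in tE(\D)[[t]]\).
\end{definition}

The negative cyclic homology of \(\D\) in degree \(m\) is spanned by \(\Omega\). By induction on \(n\), every degree \(m\) cycle of the deformed negative cyclic complex modulo \(t^n\) is therefore homologous to a multiple of \(\omega_\mu\). So \(\Per_\mu\) does not depend on the lift, and modulo \(t^n\) it depends only on \(\mu\) modulo \(t^n\). By (2) and (3) it is invariant under gauge transformations and Morita equivalences.

\subsection{Local Torelli}

\begin{lemma} \label{lemma: local Torelli}
  Let \(\mu\) and \(\nu\) be oriented formal deformations. If \(\kappa_\mu = \kappa_\nu\), then \(\Per_\mu = \Per_\nu\).
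\end{lemma}

\begin{proof}
  It is enough to show that, for every \(n \geq 1\), some gauge transform of \(\nu\) is congruent to \(\mu\) modulo \(t^n\). This is clear for \(n = 1\). Suppose that \(\nu \equiv \mu + t^n o \pmod{t^{n+1}}\). The Maurer-Cartan equations show that \(o\) is a cocycle, and \eqref{equation: transport} gives
  \begin{displaymath}
    T_\nu \equiv T_\mu - t^n u^{-1} I_o \pmod{t^{n+1}}.
  \end{displaymath}
  After multiplying \(\omega_\nu\) by a unit and adding a boundary, we have \(\omega_\nu \equiv \omega_\mu + t^n\eta \pmod{t^{n+1}}\) for some \(\eta \in C_\bullet(\D)[[u]]\). Writing \(\omega_0\) for the constant term of \(\omega_\mu\), we get
  \begin{displaymath}
    T_\nu\omega_\nu - T_\mu\omega_\mu \equiv t^n\left(\eta - u^{-1}I_o\omega_0\right) \pmod{t^{n+1}}.
  \end{displaymath}
  The cycle in parentheses lies in \(u^{-1}C_\bullet(\D)[[u]]\). Its class thus lies in \(\HH_m \oplus \HH_{m-2}\), and the second component is \(\pm\, o \cap \Omega\). Hence \((\kappa_\nu - \kappa_\mu)(\Omega) \equiv \pm\, t^n\, o \cap \Omega \pmod{t^{n+1}}\), and so \(o \cap \Omega = 0\). By \eqref{equation: E}, \(o\) is the coboundary of a cochain \(\xi\). One of the gauge transformations \(\exp(\pm t^n\xi)\) removes it.
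\end{proof}

\section{Background on noncommutative Calabi-Yau hypersurfaces} \label{section: hypersurfaces}

\subsection{Recollections and conditions} \label{subsection: recollections}

For \(\psi \in \CC\), let
\begin{displaymath}
  R_\psi := \CC[y_1, \ldots, y_N] \Big/ \Big( \sum_i y_i^N - N\psi\, y_1 \cdots y_N \Big), \qquad X_\psi := \op{Proj} R_\psi.
\end{displaymath}
This is the commutative Dwork pencil. The variety \(X_\psi\) has dimension \(m\), and it is smooth exactly when \(\psi^N \neq 1\). It is preserved by
\begin{displaymath}
  H := \left\{ \op{diag}(h_1, \ldots, h_N) \ : \ h_i^N = 1, \ h_1 \cdots h_N = 1 \right\},
\end{displaymath}
and \(H\) fixes the residue volume form \(\Omega(\psi)\).

We describe \(A_q^\phi\) as a cocycle twist of \(R_\psi\), compare \cite{Davies}. Choose an irreducible representation \(U\) of the finite-dimensional algebra with generators \(u_1, \ldots, u_N\) and relations \(u_iu_j = q_{ij}u_ju_i\), \(u_i^N = 1\). The \(u_i\) generate a finite group \(\widetilde G \subset \op{GL}(U)\). Let it act on the variables by \(u_i \cdot y_j = q_{ij}^{-1}y_j\). This defines a homomorphism \(\widetilde G \to H\), whose image we call \(G\). Its kernel is the center of \(\widetilde G\), which consists of scalar matrices. The product \(u_1 \cdots u_N\) is a scalar \(c\). We have \(c^N = \varepsilon_q\), where \(\varepsilon_q = \pm 1\) is defined by \((x_1 \cdots x_N)^N = \varepsilon_q\, x_1^N \cdots x_N^N\). From now on
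\begin{displaymath}
  \psi := c\phi, \qquad \text{so that} \quad \psi^N = \varepsilon_q\phi^N.
\end{displaymath}

\begin{lemma} \label{lemma: orbifold}
  The category \(\qgr A_q^\phi\) is equivalent to the category of \(G\)-equivariant coherent modules over \(\OO_{X_\psi} \otimes \op{End} U\). It is also equivalent to the direct factor of \(\op{coh}\,[X_\psi/\widetilde G]\) on which the center of \(\widetilde G\) acts by the inverse of its tautological character.
\end{lemma}

\begin{proof}
  The monomials \(u^a\) span \(\op{End} U\) and are eigenvectors for conjugation by \(G\). Two of them have the same character exactly when they are proportional, and every character of \(G\) occurs. Hence \(x_i \mapsto y_i \otimes u_i\) identifies \(A_q^\phi\) with \((R_\psi \otimes \op{End} U)^G\). The grading of \(R_\psi \otimes \op{End} U\) by the characters of \(G\) has a unit in each component. Taking invariants is therefore an equivalence from equivariant graded modules to graded \(A_q^\phi\)-modules, and it respects torsion. This gives the first description. Tensoring with \(U\) carries the second to the first.
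\end{proof}

Write \(\C_q^\psi\) for the dg-category of compact objects in \(\mathrm{D}(\QGr A_q^\phi)\). It is a direct factor of \(\op{Perf}\,[X_\psi/\widetilde G]\), and \(H\) acts on it by pullback. Induction from the center of \(\widetilde G\) gives a functor
\begin{displaymath}
  \iota : \op{Perf} X_\psi \to \C_q^\psi, \qquad F \mapsto \bigoplus_{g \in G} g^*F.
\end{displaymath}

\begin{lemma} \label{lemma: smooth}
  The dg-category \(\C_q^\psi\) is smooth if and only if \(\psi^N \neq 1\). In that case it is also proper, with Serre functor \([m]\).
\end{lemma}

\begin{proof}
  If \(\psi^N \neq 1\), then \([X_\psi/\widetilde G]\) is a smooth proper Deligne-Mumford stack with trivial canonical bundle, and we apply \cite{BLS}. Otherwise, induce the skyscraper sheaf of a singular point. The result has finite-dimensional total cohomology against a compact generator, so it would be compact if \(\C_q^\psi\) were smooth. But its underlying sheaf is not perfect.
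\end{proof}

Call a monomial \(x^a\) \textbf{projectively central} if \(x^ax_i = \lambda x_ix^a\) in the skew polynomial ring for all \(i\), with \(\lambda\) independent of \(i\).

\begin{definition} \label{definition: p-generic}
  Let \(p\) be a prime dividing \(N\), and let \(P\) be the largest power of \(p\) dividing \(N\). We say that \(q\) is \textbf{\(p\)-generic} if the only projectively central monomials of degree \(N\) in \(x_1^P, \ldots, x_N^P\) are \(x_1^N, \ldots, x_N^N\).
\end{definition}

\begin{example}
  If \(N\) is a power of \(p\), then every \(q\) is \(p\)-generic. For any even \(N\), the vectors of sum zero in \((\Z/N)^N/(1, \ldots, 1)\) form a free summand of even rank \(N - 2\). Choose a nondegenerate alternating form on it and extend this to a matrix \(q\). The projectively central monomials of degree \(N\) are then the \(x_i^N\) and \(x_1 \cdots x_N\). So this \(q\) is \(p\)-generic for every \(p\) dividing \(N\).
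\end{example}

\subsection{The Hodge structure}

Assume \(\psi^N \neq 1\), and abbreviate \(X = X_\psi\) and \(\C = \C_q^\psi\). Let \(K\) be Blanc's topological K-group \(K^{\op{top}}_m(\C)\) modulo torsion \cite{Blanc}. We use the following results of Halpern-Leistner and Pomerleano \cite{HLP}, Baranovsky \cite{Baranovsky}, and Atiyah and Segal \cite{AS1,AS2}.

The topological K-theory of \(\op{Perf}\,[X/\widetilde G]\) is the equivariant K-theory of \(X\), compatibly with pullback and pushforward. The Chern character identifies \(K_\CC\) with \(\HP_m(\C)\), and the Hodge filtration makes \(K\) a pure Hodge structure. Equivalences thus preserve both \(K\) and the Hodge decomposition \(K_\CC = \bigoplus_k \HH_{m-2k}(\C)\).

To compute it, choose a lift \(\tilde g \in \widetilde G\) of each \(g \in G\). Commutators with \(\tilde g\) define a character \(\alpha_g\) of \(G\), which is trivial only for \(g = 1\). The localized Chern characters \(\ch_g := \ch_{\tilde g}\) give an \(H\)-equivariant isomorphism
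\begin{equation} \label{equation: sectors}
  \HH_j(\C) \cong \bigoplus_{g \in G} \ \bigoplus_{r - s = j} H^{r,s}(X^g)[\alpha_g].
\end{equation}
Here the brackets denote the isotypic part, for the appropriate choice of sign in the commutator. We call the summand indexed by \(g\) its \textbf{sector}. Finally, the Euler pairing on \(K\) is given by the index formula
\begin{equation} \label{equation: index}
  \chi(a,b) = \frac{1}{|G|} \sum_{g \in G} \int_{X^g} \frac{\ch_g(a^\vee)\, \ch_g(b)\, \op{td}(X^g)}{\ch_g\left(\lambda_{-1}N_{X^g/X}^\vee\right)}.
\end{equation}
Equivalences preserve it: they are given by kernels, and the kernel of the inverse induces the adjoint map on K-theory.

Note that \(G\) may contain scalar matrices \(g\), for which \(X^g = X\). If \(g \in H\) has \(N-1\) equal entries, then it is scalar, because its determinant is one. So no \(X^g\) has a component of dimension \(m-1\). A component \(Y\) of dimension \(m-2\) is the Fermat hypersurface of degree \(N\) obtained by setting two variables to zero. Again by the determinant condition, \(g\) acts on its normal bundle with eigenvalues \(\lambda\) and \(\lambda^{-1}\), where \(\lambda \neq 1\). Since \(m \geq 3\), the Lefschetz hyperplane theorem and \eqref{equation: sectors} now give the following.
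\begin{itemize}
\item We have \(\HH_j(\C) = 0\) for \(j > m\), and \(\HH_m(\C)\) is the line \(H^{m,0}(X)\) in the sector \(g = 1\). In particular Section~\ref{section: dg} applies to \(\C\).
\item The space \(\HH_{m-2}(\C)\) is the sum of the spaces \(H^{m-1,1}(X)[\alpha_g]\) for scalar \(g\) and the spaces \(H^{m-2,0}(Y)[\alpha_g]\) for components \(Y \subset X^g\) of dimension \(m-2\).
\end{itemize}

By Griffiths' residue theorem, \(H^{m-1,1}(X)\) is the degree \(N\) part of the Jacobian ring. The monomial \(y_1 \cdots y_N\) gives a nonzero class in the sector \(g = 1\). Let \(\ell \subset E(\C)\) be the corresponding line.

\begin{lemma} \label{lemma: fixed line}
  Let \(H_p\) be the \(p\)-primary part of \(H\). If \(q\) is \(p\)-generic, then the fixed space of \(H_p\) in \(E(\C)\) is \(\ell\).
\end{lemma}

\begin{proof}
  The group \(H\) acts trivially on \(\HH_m(\C)\), so we may compute in \(\HH_{m-2}(\C)\). A monomial \(y^a\) is \(H_p\)-invariant exactly when the \(a_i\) are all congruent modulo \(P\).

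  The space \(H^{m-2,0}(Y)\) is spanned by residues whose characters are those of \(y^b\prod_{i \in I} y_i\). Here \(I\) indexes the \(N-2\) variables of \(Y\), and \(y^b\) is a quadratic monomial in them. Two exponents of this product are \(0\). At least one is \(1\), because \(N - 2 \geq 3\). So there are no invariants.

  Now let \(g\) be scalar, with lift \(u^b\). Then \(x^b\) is projectively central and \(\alpha_g\) is the character of \(y^{\pm b}\). So every monomial \(y^a\) of character \(\alpha_g\) has \(x^a\) projectively central. An \(H_p\)-invariant monomial of degree \(N\) is either \(y_1 \cdots y_N\) or a monomial in the \(y_i^P\). In the second case it must be some \(y_i^N\), by hypothesis, and this equals \(\psi\, y_1 \cdots y_N\) in the Jacobian ring. Finally, the class of \(y_1 \cdots y_N\) is \(G\)-invariant, so it occurs only in the sector \(g = 1\).
\end{proof}

\subsection{A Comparison with the Commutative Situation} \label{subsection: comparison}

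Let \(V\) be the \(H\)-invariant part of the primitive cohomology \(H^m_{\op{prim}}(X_\psi,\Q)\). The following facts are classical, see \cite{Katz}. The space \(V\) has dimension \(n := N-1\), and each of its Hodge numbers \(h^{m-k,k}\) is one. Its \((m-1,1)\)-part is spanned by the class of \(y_1 \cdots y_N\). For every \(\psi\) with \(\psi^N \neq 1\), the form \(\Omega(\psi)\) and its first \(k\) derivatives span \(F^{m-k}V_\CC\). The periods of \(\psi\,\Omega(\psi)\) span the solution space of the hypergeometric operator
\begin{displaymath}
  L := \vartheta^n - s\prod_{i=1}^{n}\left(\vartheta + \frac{i}{N}\right), \qquad s = \psi^{-N}, \quad \vartheta = s\frac{d}{ds}.
\end{displaymath}

Let \(\mu\) be the formal deformation of \(\C_q^\psi\) given by the family \(\C_q^{\psi + t}\). Concretely, one deforms the dg endomorphism algebra of the generator \(\bigoplus_{i=0}^{N-1} A_q^\phi(i)\), computed by \v{C}ech cochains. It has the same periods as the commutative pencil.

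\begin{lemma} \label{lemma: Dwork period}
  The deformation \(\mu\) is oriented. The map \(\iota_*\) is injective on \(V\), and \(\Per_\mu(\Omega)\) is a unit multiple of \(\iota_*\Omega(\psi + t)\), transported to the central fiber. Moreover \(\kappa_\mu \in t\,\ell[[t]]\), and its linear term is nonzero.
\end{lemma}

\begin{proof}
  We have \(\ch_1(\iota_*a) = \sum_g g^*\ch(a)\), and \(\ch_g(\iota_*a) = 0\) for \(g \neq 1\). So on \(G\)-invariant classes \(\iota_*\) is \(|G|\) times the inclusion of the sector \(g = 1\). The functor \(\iota\) is defined over the base of the family. It therefore carries the relative volume form to an orientation of \(\mu\), and it is horizontal by (4) of Section~\ref{subsection: periods}. The last assertion follows from the facts about \(V\) just recalled.
\end{proof}

\section{Derived Torelli Theorems for Noncommutative Hypersurfaces} \label{section: Torelli}

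\subsection{Finiteness}

\begin{proposition} \label{proposition: finite}
  Let \(\C = \C_q^\psi\) with \(\psi^N \neq 1\). The image \(\Gamma\) of the group of autoequivalences of \(\C\) in \(\op{GL}(E(\C))\) is finite.
\end{proposition}

\begin{proof}
  Let \(K' \subset K_\Q\) be the smallest rational Hodge substructure whose complexification contains \(\HH_m(\C) \oplus \HH_{m-2}(\C)\). Autoequivalences preserve the lattice \(K' \cap K\), its Hodge decomposition, and \(\chi\). It suffices to show that \(\chi\) polarizes \(K'\) up to sign, since they then preserve a definite Hermitian form on \(K'_\CC\).

  Let \(K'' \subset K_\CC\) consist of the classes \(a\) such that each \(\ch_g(a)\) is a primitive middle-degree class on the components of \(X^g\) of dimensions \(m\) and \(m-2\), and is zero on the other components. An automorphism of \(\CC\) acts on the sectors by sending \(\tilde g\) to another generator of \(\langle \tilde g \rangle\), which has the same fixed locus. So \(K''\) is defined over \(\Q\). It is a Hodge substructure, and it contains \(K'_\CC\) by our description of \(\HH_m\) and \(\HH_{m-2}\).

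  On \(K''\) only the degree zero terms of the Todd class and of the denominator contribute to \eqref{equation: index}. In particular, distinct Hodge components are orthogonal for the form \(\chi(\bar a, b)\). The duality \(a \mapsto a^\vee\) acts with opposite signs in cohomological degrees \(m\) and \(m-2\). Hence there is a constant \(c_0 \neq 0\) such that, for all \(a \in K''\),
  \begin{displaymath}
    c_0\,\chi(\bar a, a) = \sum_{g \text{ scalar}} \int_X \ch_g(a) \wedge \overline{\ch_g(a)} \ - \ \sum_{(g,Y)} \frac{1}{|1 - \lambda|^2} \int_Y \ch_g(a) \wedge \overline{\ch_g(a)}.
  \end{displaymath}
  The second sum runs over the components \(Y \subset X^g\) of dimension \(m-2\), and \(\lambda^{\pm 1}\) are the normal eigenvalues of \(g\) along \(Y\).

  Now take \(0 \neq a \in K'' \cap \HH_{m-2k}(\C)\). Its components have type \((m-k,k)\) on \(X\) and type \((m-1-k,k-1)\) on \(Y\). The Hodge-Riemann relations say that \((-1)^j i^{d^2}\int \omega \wedge \bar\omega > 0\) for a nonzero primitive class \(\omega\) of type \((d-j,j)\) on a variety of dimension \(d\). Since \((m-2)^2 \equiv m^2 \pmod 4\), the two sums contribute with the same sign, and \((-1)^k i^{m^2} c_0\,\chi(\bar a, a) > 0\).
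\end{proof}

\subsection{Rigidity of the Picard-Fuchs equation}

Two linear differential operators are \textbf{projectively equivalent} if their solution spaces differ by a common factor. We recall the invariants of Wilczynski \cite{Wilczynski,OT}. An operator of order \(n\) is projectively equivalent to a unique one of the form
\begin{displaymath}
  \partial^n + a_2\partial^{n-2} + \cdots + a_n.
\end{displaymath}
Viewed as a map from densities of weight \((1-n)/2\) to densities of weight \((1+n)/2\), this normal form does not depend on the coordinate. Neither does the second order operator \(S = \partial^2 + 6a_2/(n^3 - n)\), acting on densities of weight \(-1/2\). The difference between the normal form and the \((n-1)\)-st symmetric power of \(S\) has order at most \(n-3\). If it is nonzero, of order \(n-k\), then its leading coefficient is a well-defined \(k\)-differential \(\theta\).

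\begin{lemma} \label{lemma: ODE}
  Let \(\psi^N \neq 1 \neq (\psi')^N\), and let \(f \in t\CC[[t]]\) have nonzero linear term. If the pullbacks of \(L\) along \(s_1 = (\psi + t)^{-N}\) and \(s_2 = (\psi' + f(t))^{-N}\) are projectively equivalent, then \(s_1 = s_2\).
\end{lemma}

\begin{proof}
  The local exponents of \(L\) are
  \begin{displaymath}
    (0, \ldots, 0) \text{ at } 0, \qquad \left(0, 1, \ldots, n-2, \tfrac n2 - 1\right) \text{ at } 1, \qquad \left(\tfrac 1N, \ldots, \tfrac nN\right) \text{ at } \infty,
  \end{displaymath}
  and \((0, 1, \ldots, n-1)\) elsewhere. Since \(n \geq 4\), the exponents at \(1\) cannot be arranged in arithmetic progression. So \(L\) is not projectively a symmetric power, and \(\theta\) is a nonzero rational \(k\)-differential. In a local coordinate \(\tau\) with \(d\tau^k = \theta\), write \(S = \partial_\tau^2 + J\). Then \(J^k\) is a rational function of \(s\).

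  In the coordinate \(\log s\), the normal form of \(L\) is \(\partial^n + O(s)\). Hence \(\theta\) is a unit times \(s^j(ds/s)^k\) near \(s = 0\), for some \(j \geq 1\), and we may take \(\tau\) asymptotic to a multiple of \(s^{j/k}\). The solutions of \(S\) then behave like \(\tau^{1/2}\) and \(\tau^{1/2}\log\tau\), so \(J \sim 1/(4\tau^2)\). Thus \(J^k\) is not constant.

  The hypothesis gives \(J^k(s_1) = J^k(s_2)\). So \(s_1\) and \(s_2\) generate the function field of a smooth projective curve \(\Sigma\), on which they are two nonconstant maps to \(\PP^1\). The two pullbacks of \(L\) to \(\Sigma\) have the same normal form. At each point of \(\Sigma\) their exponents therefore agree up to a common shift. Pullback multiplies exponents by the ramification index, so the three patterns (all equal, no progression, nonconstant progression) remain distinct. It follows that \(s_1\) and \(s_2\) have the same fiber over \(0\), as sets. They also have the same fiber over \(1\), with the same multiplicities. At a point over \(0\) of ramification index \(e\), the pullback of \(\theta\) has order \(ej - k\). So the multiplicities over \(0\) agree as well.

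  The functions \(s_1/(s_1 - 1)\) and \(s_2/(s_2 - 1)\) now have the same divisor. Hence \(s_2 = \sigma(s_1)\) for an automorphism \(\sigma\) of \(\PP^1\) fixing \(0\) and \(1\), and \(\sigma\) preserves the projective class of \(L\). The point \(\infty\) is the only one whose exponents form a progression with step \(1/N\). So \(\sigma\) fixes it too, and is the identity.
\end{proof}

\begin{proposition} \label{proposition: rigidity}
  Let \(\Phi : \C_q^\psi \to \C_{q'}^{\psi'}\) be an equivalence of smooth members, and suppose that it carries the line \(\ell\) to the line \(\ell'\). Then \(\psi^N = (\psi')^N\). If \(\Phi\) is an autoequivalence and \(\psi \neq 0\), then \(\Phi\) acts on \(\ell\) as the identity.
\end{proposition}

\begin{proof}
  Let \(\mu\) and \(\mu'\) be the deformations given by the two pencils. By Lemma~\ref{lemma: Dwork period} there is a unique \(f \in t\CC[[t]]\) with
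  \begin{displaymath}
    \Phi_*\kappa_\mu(t) = \kappa_{\mu'}(f(t)),
  \end{displaymath}
  and its linear term is nonzero. Apply Lemma~\ref{lemma: local Torelli} to the deformations \(\Phi_*\mu(t)\) and \(\mu'(f(t))\) of \(\C_{q'}^{\psi'}\). It gives \(\Phi_*\Per_\mu(t) = \Per_{\mu'}(f(t))\). By Lemma~\ref{lemma: Dwork period}, the coordinates of the two sides span the solution spaces of the two pullbacks of \(L\), each up to a common factor. Lemma~\ref{lemma: ODE} yields
  \begin{displaymath}
    (\psi + t)^N = (\psi' + f(t))^N.
  \end{displaymath}
  Setting \(t = 0\) proves the first claim. If \(\psi = \psi' \neq 0\), the same identity forces \(f(t) = t\). For an autoequivalence this says that \(\Phi_*\) fixes \(\kappa_\mu\), and hence its linear term.
\end{proof}

\subsection{The Torelli theorem}

We can now prove the main result.

\begin{theorem} \label{theorem: Torelli}
  Let \(N \geq 5\), and suppose that \(A_q^\phi\) and \(A_{q'}^{\phi'}\) are derived equivalent. Assume that one of the following holds:
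  \begin{enumerate}
  \item \(N\) is a prime power;
  \item \(q\) and \(q'\) are both \(p\)-generic for some prime \(p\) dividing \(N\);
  \item \(\phi\) is transcendental.
  \end{enumerate}
  Then \(\varepsilon_q\phi^N = \varepsilon_{q'}(\phi')^N\). If moreover \(q = q'\), then \(A_q^\phi \cong A_q^{\phi'}\) as graded algebras.
\end{theorem}

\begin{proof}
  The last sentence follows from the rest, by scaling \(x_1\) by an \(N\)-th root of unity. So we must show that \(\psi^N = (\psi')^N\). Let \(\Phi : \C_{q'}^{\psi'} \to \C_q^\psi\) be an equivalence. By Lemma~\ref{lemma: smooth}, we may assume that both categories are smooth.

  Case (1) is contained in case (2), which we treat first. There is nothing to prove if \(\psi = \psi' = 0\), so by symmetry we may assume \(\psi \neq 0\). Use \(\Phi\) to identify \(E(\C_{q'}^{\psi'})\) with \(E := E(\C_q^\psi)\). The two actions of \(H_p\) give \(p\)-subgroups \(\Pi\) and \(\Pi'\) of the finite group \(\Gamma\) of Proposition~\ref{proposition: finite}. By Lemma~\ref{lemma: fixed line},
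  \begin{displaymath}
    E^{\Pi} = \ell \quad \text{and} \quad E^{\Pi'} = \ell'.
  \end{displaymath}

  Let \(Q\) be a Sylow \(p\)-subgroup of \(\Gamma\) containing \(\Pi\), and let \(Q_0 \subset Q\) be the subgroup that fixes \(\ell\) pointwise. Since \(Q_0\) contains \(\Pi\), its fixed space is exactly \(\ell\). The normalizer of \(Q_0\) in \(Q\) therefore preserves \(\ell\). By Proposition~\ref{proposition: rigidity} it fixes \(\ell\) pointwise, and so it equals \(Q_0\). A proper subgroup of a finite \(p\)-group is never its own normalizer. Thus \(Q_0 = Q\).

  By Sylow's theorem, \(\gamma\Pi'\gamma^{-1} \subset Q\) for some \(\gamma \in \Gamma\). Then
  \begin{displaymath}
    \ell = E^Q \subset E^{\gamma\Pi'\gamma^{-1}} = \gamma\ell'.
  \end{displaymath}
  Composing \(\Phi\) with an autoequivalence that induces \(\gamma\), we obtain an equivalence carrying \(\ell'\) to \(\ell\). Proposition~\ref{proposition: rigidity} finishes this case.

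  In case (3), no nonzero rational functional on \(V\) annihilates \(\Omega\) identically along the pencil. So, for \(\psi\) outside a countable set, \(\Omega(\psi)\) lies in the complexification of no proper rational subspace of \(V\). The hypothesis and the conclusion are both preserved by automorphisms of \(\CC\) over \(\overline\Q\), and these act transitively on the transcendental numbers. We may therefore assume that \(\psi\) lies outside the countable set. Then \(\iota_*V\) is the smallest subspace of \(K_\Q\) whose complexification contains \(\HH_m(\C_q^\psi)\). It is consequently contained in \(\Phi_*\iota_*V'\), and equal to it for dimension reasons. Intersecting with \(\HH_{m-2}\) shows that \(\Phi\) carries \(\ell'\) to \(\ell\), and Proposition~\ref{proposition: rigidity} applies again.
\end{proof}

Theorem~\ref{theorem: intro Torelli} is case (1) with \(q = q'\).

\section{Failure of Derived Torelli in Dimension Two} \label{section: K3}

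We now take \(N = 4\), and let
\begin{displaymath}
  q_{12} = q_{23} = q_{31} = \sqrt{-1}, \qquad q_{14} = q_{24} = q_{34} = 1.
\end{displaymath}
The constructions of Section~\ref{subsection: recollections} remain valid. Here \(\dim U = 4\), and \(G \cong (\Z/4)^2\) maps isomorphically onto \(H\) modulo scalars. For \(\psi \neq 0\) with \(\psi^4 \neq 1\), the quotient \(Z_\psi := X_\psi/G\) is the quartic
\begin{displaymath}
  (w_1 + w_2 + w_3 + w_4)^4 = (4\psi)^4\, w_1w_2w_3w_4, \qquad w_i = y_i^4.
\end{displaymath}
It has six singular points, all of type \(A_3\). Its minimal resolution \(Y_\psi\) is the mirror quartic K3 surface. Let \(h\) denote the hyperplane class, so that \(h^2 = 4\).

We need the periods of this family, due to Narumiya and Shiga and to Dolgachev \cite{NS,Dolgachev}, in the form given by Hartmann \cite{Hartmann}. The generic transcendental lattice is
\begin{displaymath}
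  \Lambda = \Z e \oplus \Z f \oplus \Z g, \qquad e^2 = f^2 = e \cdot g = f \cdot g = 0, \quad e \cdot f = 1, \quad g^2 = 4.
\end{displaymath}
It is orthogonal to \(h\) and to the exceptional curves. The period of \(Y_\psi\) is \(e + \tau g - 2\tau^2 f\), where \(\tau\) is a Schwarz triangle function of \(\psi^{-4}\). This function maps the interval \((0,1)\) bijectively onto the part of the imaginary axis above \(\sqrt{-1/2}\).

\subsection{The two kinds of equivalence}

\begin{lemma} \label{lemma: center}
  If \(\QGr A_q^\phi \simeq \QGr A_q^{\phi'}\), then \(Z_\psi \cong Z_{\psi'}\). If some isomorphism \(Z_\psi \cong Z_{\psi'}\) preserves \(h\), then \(\psi^4 = (\psi')^4\).
\end{lemma}

\begin{proof}
  The algebra \(A_q^\phi\) is generated in degree one and finite over \(R_\psi^G\). So \(\QGr A_q^\phi\) is the category of quasi-coherent modules over the sheaf of algebras \((\OO_{X_\psi} \otimes \op{End} U)^G\) on \(Z_\psi\). This sheaf is torsion-free. It is generically Azumaya because \(G\) acts generically freely, and \(Z_\psi\) is normal, so its center is \(\OO_{Z_\psi}\). By the Morita theorem of Burban and Drozd \cite{BD}, a Noetherian scheme is determined by the category of quasi-coherent modules over any coherent algebra having the structure sheaf as its center. This proves the first claim.

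  An isomorphism preserving \(h\) is a projective transformation. It preserves the plane \(\sum w_i = 0\), which is spanned by the singular points. That plane cuts out four lines, and the tangent planes along these lines are the planes \(w_i = 0\). The transformation therefore permutes the coordinates, and \(\psi^4 = (\psi')^4\).
\end{proof}

\begin{lemma} \label{lemma: McKay}
  There is a class \(\beta_\psi \in \op{Br}(Y_\psi)\), killed by \(16\), and a Fourier-Mukai equivalence \(\Db(\qgr A_q^\phi) \simeq \Db(Y_\psi,\beta_\psi)\).
\end{lemma}

\begin{proof}
  Let \(\mathcal Z = [X_\psi/G]\), with coarse moduli map \(\pi : \mathcal Z \to Z_\psi\). By Lemma~\ref{lemma: orbifold}, \(\qgr A_q^\phi\) is the category of sheaves on \(\mathcal Z\) twisted by the class \(\alpha\) of an Azumaya algebra of degree \(4\).

  The nontrivial stabilizers are cyclic of order four, and they lie over the six singular points. Thus \(R^1\pi_*\mathbf G_m\) is a skyscraper sheaf with stalks \(\Z/4\), while \(R^2\pi_*\mathbf G_m\) has stalks \(H^2(\Z/4,\CC^\times) = 0\). By the Leray spectral sequence, the pullback \(H^2(Z_\psi,\mathbf G_m) \to H^2(\mathcal Z,\mathbf G_m)\) is surjective, and its kernel is killed by \(4\). So \(\alpha = \pi^*\beta\) for a class \(\beta\) killed by \(16\). Let \(\beta_\psi\) be the pullback of \(\beta\) to \(Y_\psi\).

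  The McKay equivalence \(\Db(Y_\psi) \simeq \Db(\mathcal Z)\) of \cite{BKR} has its kernel on the fiber product over \(Z_\psi\). The same kernel therefore defines a functor between the categories twisted by \(\beta\). Whether this is an equivalence can be checked \'etale locally on \(Z_\psi\), where \(\beta\) is trivial.
\end{proof}

A Brauer class \(\beta\) on a K3 surface \(Y\) is a homomorphism from the transcendental lattice \(T(Y)\) to \(\Q/\Z\). Write \(T(Y,\beta)\) for its kernel. The next statement is due to Huybrechts and Stellari.

\begin{lemma} \label{lemma: HS}
  Let \(Y\) and \(Y'\) be K3 surfaces of Picard number \(20\). If \(T(Y,\beta)\) and \(T(Y',\beta')\) are Hodge isometric, then there is a Fourier-Mukai equivalence \(\Db(Y,\beta) \simeq \Db(Y',\beta')\).
\end{lemma}

\begin{proof}
  These are the transcendental parts of the twisted Mukai lattices \cite{HS1}, and they have rank two. By \cite[Theorem 1.14.4]{Nikulin} the isometry extends to the Mukai lattices. By \cite[Corollary 1.13.5]{Nikulin} the algebraic part splits off a hyperbolic plane. Composing with \(-1\) on that plane if necessary, we may assume that the extension preserves the orientation of the four positive directions. Every such Hodge isometry is induced by an equivalence \cite[Theorem 0.1]{HS2}.
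\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{theorem: intro K3}]
  Let \(d\) be a product of \(k\) distinct odd primes, with \(2^k \geq 256r\). There are \(2^k\) factorizations
  \begin{displaymath}
    2d^2 = ab, \qquad 0 < a < b, \quad \gcd(a,b) = 1.
  \end{displaymath}
  For each one, choose \(\psi\) with \(\psi^{-4} \in (0,1)\) and \(\tau = \sqrt{-b/(2a)}\). The resulting values of \(\psi^4\) are distinct. The period of \(Y_\psi\) is orthogonal to \(v = ae - bf\), which has \(v^2 = -4d^2\). So \(Y_\psi\) has Picard number \(20\), and
  \begin{displaymath}
    T(Y_\psi) = \Z(ae + bf) \oplus \Z g \cong \langle 4d^2 \rangle \oplus \langle 4 \rangle.
  \end{displaymath}

  \emph{The abelian categories are pairwise inequivalent.} Let \(D\) be a divisor class on \(Y_\psi\) that is orthogonal to the eighteen exceptional curves and has \(D^2 = 4\). Then \(D = xh + yv\) with \(x,y \in \Q\). Pairing with \(h\) gives \(4x \in \Z\). Pairing with \(e\) and \(f\) gives \(by, ay \in \Z\), so that \(y \in \Z\). The equation \(D^2 = 4\) reads
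  \begin{displaymath}
    (4x)^2 - (4dy)^2 = 16.
  \end{displaymath}
  The only ways to write \(16\) as a difference of squares are \(4^2 - 0^2\) and \(5^2 - 3^2\). Hence \(y = 0\) and \(D = \pm h\). Thus \(h\) is the only ample class of degree four on \(Z_\psi\), and every isomorphism between two of our surfaces \(Z_\psi\) preserves it. By Lemma~\ref{lemma: center}, the \(2^k\) categories \(\QGr A_q^\phi\) are pairwise inequivalent.

  \emph{Many of them are derived equivalent.} The lattice \(T = \langle 4d^2 \rangle \oplus \langle 4 \rangle\) does not depend on the factorization. It carries exactly two Hodge structures of K3 type, one for each orientation, and the reflection in \(g\) exchanges them. So we may identify all the \(T(Y_\psi)\) with \(T\) by Hodge isometries. Each \(\beta_\psi\) then becomes one of the \(256\) homomorphisms \(T \to \frac{1}{16}\Z/\Z\). At least \(r\) of them coincide. By Lemmas~\ref{lemma: McKay} and~\ref{lemma: HS}, the corresponding categories \(\Db(\qgr A_q^\phi)\) are related by Fourier-Mukai equivalences. The same kernels give equivalences of the unbounded derived categories.
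\end{proof}

When \(N\) has two distinct prime factors, the diagonal group \(H\) still has \(\ell\) as its fixed space. But no primary part of \(H\) need do so, and Sylow's theorem is no longer enough. We end with what this leaves open.

\begin{question} \label{question: composite}
  Suppose that \(N \geq 6\) is not a prime power, that \(q\) is not \(p\)-generic for any \(p\), and that \(\phi\) and \(\phi'\) are algebraic. If \(A_q^\phi\) and \(A_q^{\phi'}\) are derived equivalent, must \(\QGr A_q^\phi\) and \(\QGr A_q^{\phi'}\) be equivalent?
\end{question}

By Proposition~\ref{proposition: rigidity}, it would suffice to show that the two copies of \(H\) have conjugate images in the finite group \(\Gamma\).

\end{document}
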